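\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\title[Connectedness of the stack of reduced curves]
{Connectedness of the Stack of Reduced Curves by a Single Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10}

\begin{document}

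\begin{abstract}
By degenerating any two curves to the same union of cuspidal cubics and lines,
we give a short proof of Bozlee's theorem that the moduli stack of reduced
$n$-pointed curves of arithmetic genus $g$ is connected.
\end{abstract}

\maketitle

\section{Introduction}

In this note a \emph{curve} is a reduced, connected, proper scheme of dimension
one over an algebraically closed field, and its \emph{genus} is its arithmetic
genus. Let $\UU_{g,n}$ be the stack of flat, proper, finitely presented families
of curves of genus $g$ with $n$ sections. The sections may meet each other and
the singular locus (for the other convention, see Remark~\ref{rem:markings}).
The only fact about $\UU_{g,n}$ that we assume is that it is an algebraic stack,
locally of finite type over $\ZZ$ \cite[Appendix B]{smyth}.

Some curve singularities cannot be smoothed \cite{mumford, pinkham}, so
$\UU_{g,n}$ is in general reducible, and its connectedness is not a formal
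consequence of that of the stack $\MM_{g,n}$ of smooth curves. The following
theorem is due to Bozlee \cite[Theorem 1.1]{bozlee}.

\begin{theorem} \label{thm:main}
Let $g,n \geq 0$. Every fiber of $\UU_{g,n} \to \Spec \ZZ$ is geometrically
connected, and $\UU_{g,n}$ is connected.
\end{theorem}

Bozlee's proof moves the singularities of a curve to smoothable ones. It relies
on Ishii's connectedness theorem for territories \cite{ishii}, the moduli theory
of equinormalized curves \cite{bgs}, the smoothability of partition
singularities, the passage from local to global smoothings, and the
irreducibility of $\MM_{g,n}$ \cite{dm}. Through a closer study of territories,
Bozlee later showed that in characteristic zero every irreducible component of
the stack meets the closure of $\MM_{g,n}$ \cite[Theorem 1.1]{bozlee_close}.

The proof given here needs none of these results. We remove $d$ well-chosen
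points from a curve and filter the functions on what remains by their pole
orders. By Riemann--Roch, the associated graded ring depends only on $g$ and
$d$. Since every large $d$ is allowed, any two curves of genus $g$ have a common
degeneration. This also gives the theorem of \cite{bozlee_close} just quoted, in
every characteristic (Corollary~\ref{cor:closed}).

The degeneration has known sources. The family in Lemma~\ref{lem:cone} is
Pinkham's ``sweeping out the cone'' \cite{pinkham}. The closest earlier work is
that of Polishchuk \cite{pol_krichever, pol_nonspecial}, who constructs moduli
schemes of curves with a nonspecial divisor after inverting certain primes. He
shows that a one-parameter group degenerates all the curves in such a scheme to
one cuspidal curve \cite[Section 2]{pol_krichever}, and our limit curves are
among those of \cite[Section 1.1]{pol_nonspecial}. What we add is the
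application to Theorem~\ref{thm:main}, together with a direct construction of
this degeneration that needs no moduli scheme, works in every characteristic,
and carries arbitrary markings along.

\section{Background: nonspecial divisors and cones}

Throughout, $k$ denotes an algebraically closed field. A curve $X$ of genus $g$
over $k$ is projective \cite[Tag 0A26]{stacks}, with $h^0(\OO_X) = 1$ and
$h^1(\OO_X) = g$. We use three standard facts, in which $D$ is a divisor
supported on smooth points of $X$.
\begin{enumerate}
  \item[(a)] (Riemann--Roch) $\chi(\OO_X(D)) = \deg D + 1 - g$.
  \item[(b)] There is a coherent sheaf $\omega$ on $X$ such that
  $\Hom(\mathscr{F}, \omega) \cong H^1(\mathscr{F})^\vee$ for all coherent
  $\mathscr{F}$ \cite[Proposition III.7.5]{hartshorne}.
  \item[(c)] If $D$ has positive degree on every irreducible component, then it
  is ample, and the canonical map
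  $X \to \Proj \bigoplus_{m \geq 0} H^0(\OO_X(mD))$ is an isomorphism
  \cite[Tags 0B5Y and 0C6J]{stacks}.
\end{enumerate}

Our first lemma supplies a reduced nonspecial divisor of degree $g$.

\begin{lemma} \label{lem:points}
A pointed curve $X$ of genus $g$ has distinct, smooth, unmarked points
$q_1, \ldots, q_g$ such that $H^1(\OO_X(q_1 + \cdots + q_g)) = 0$.
\end{lemma}

\begin{proof}
A sheaf with finite support has no $H^1$, so by (b) it has no nonzero map to
$\omega$. Hence $\omega$ is locally free on the smooth locus, and a nonzero
global section of $\omega$ takes a nonzero value at infinitely many smooth
points. Given a nonzero subspace of $H^0(\omega)$, we can therefore lower its
dimension by imposing vanishing at a suitable new smooth, unmarked point. Since
$h^0(\omega) = g$, we can choose $q_1, \ldots, q_g$ one at a time so that
$H^0(\omega(-q_1 - \cdots - q_g)) = 0$. By (b), this space is dual to
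$H^1(\OO_X(q_1 + \cdots + q_g))$.
\end{proof}

The second lemma degenerates a projective scheme to the cone over a hyperplane
section. Graded rings need not be generated in degree one.

\begin{lemma} \label{lem:cone}
Let $R = \bigoplus_{m \geq 0} R_m$ be a finitely generated graded
$k[s]$-algebra, where $\deg s = 1$. Suppose that $R_0 = k$ and that $R$ is
torsion-free over $k[s]$. Put
\[
  S = R[t,u]/(s - tu), \qquad \deg t = 0, \quad \deg u = 1.
\]
Then $\Proj S \to \Aff^1_k = \Spec k[t]$ is flat and projective. Over
$\Aff^1_k - \{0\}$ it is the constant family with fiber $\Proj R$, and its fiber
over $0$ is $\Proj\, (R/sR)[u]$.
\end{lemma}

\begin{proof}
The morphism is projective because $S$ is finitely generated over $S_0 = k[t]$.
Being torsion-free, $R$ is flat over $k[s]$. So $S = R \otimes_{k[s]} k[t,u]$ is
flat over $k[t,u]$, and hence over $k[t]$. Finally, $S[t^{-1}] = R[t,t^{-1}]$
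and $S/tS = (R/sR)[u]$.
\end{proof}

\section{Connectedness}

\begin{definition}
Let $d > g$. Set $w_i = 1$ for $1 \leq i \leq g$ and $w_i = 2$ for
$g < i \leq d$. Giving $x_i$ degree $w_i$, define graded rings
\[
  A = \prod_{i=1}^d k[x_i]
  \qquad \text{and} \qquad
  B = k \cdot 1 \oplus \bigoplus_{m \geq 2} A_m \subseteq A.
\]
Define $B_\ZZ$ in the same way with $\ZZ$ in place of $k$, and let
$Y_d = \Proj B_\ZZ[u]$, where $\deg u = 1$. The \emph{vertex} $v \in Y_d(\ZZ)$
is the section cut out by the positive-degree elements of $B_\ZZ$.
\end{definition}

Geometrically, $Y_d$ consists of $g$ cuspidal cubics and $d - g$ lines, joined
transversally at the point $v$, which is the cusp of each cubic.

\begin{lemma} \label{lem:limit}
The tuple $y_d = (Y_d, v, \ldots, v)$ is an object of $\UU_{g,n}(\ZZ)$.
\end{lemma}

\begin{proof}
The ring $B_\ZZ$ is a free $\ZZ$-module, and it is generated as a ring by
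$x_i^2, x_i^3$ for $i \leq g$ and $x_i$ for $i > g$. Thus $Y_d$ is flat and
projective over $\ZZ$. Its fiber over $k$ is $Y = \Proj B[u]$. The finite
extension $B[u] \subseteq A[u]$ gives a finite surjection
\[
  \nu : \widetilde{Y} = \coprod_{i=1}^d \Proj k[x_i,u]
  \cong \coprod_{i=1}^d \PP^1_k \longrightarrow Y
\]
with $\OO_Y \subseteq \nu_*\OO_{\widetilde{Y}}$. So $Y$ is reduced of dimension
one, and it is connected because the image of each $\PP^1_k$ contains $v$. The
positive-degree elements of $B$ annihilate $A/B$, so
$\nu_*\OO_{\widetilde{Y}}/\OO_Y$ is supported at $v$, where it has length
$\dim_k A/B = (d-1) + g$. Therefore $\chi(\OO_Y) = d - (d - 1 + g) = 1 - g$.
\end{proof}

\begin{proposition} \label{prop:degeneration}
Let $x = (X, p_1, \ldots, p_n) \in \UU_{g,n}(k)$. For every sufficiently large
$d$, there is a $k$-morphism $\Aff^1_k \to \UU_{g,n} \times \Spec k$ that is
constant with value $x$ on $\Aff^1_k - \{0\}$ and sends $0$ to $y_d$.
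\end{proposition}

\begin{proof}
Suppose $d - g$ is at least the number of irreducible components of $X$. Take
$q_1, \ldots, q_g$ as in Lemma~\ref{lem:points}, and extend them to a list
$q_1, \ldots, q_d$ of distinct, smooth, unmarked points with at least one on
each component. Let $U = X - \{q_1, \ldots, q_d\}$ and set
\[
  D_m = \sum_{i=1}^d \lfloor m/w_i \rfloor \, q_i,
  \qquad
  R = \bigoplus_{m \geq 0} H^0(\OO_X(D_m)) \, s^m \subseteq \OO_X(U)[s].
\]
Since $D_m \geq 0$ and $D_m + D_{m'} \leq D_{m+m'}$, this is a graded
$k[s]$-subalgebra of $\OO_X(U)[s]$. In particular it is torsion-free over
$k[s]$. Passing to the even-degree subring does not change $\Proj$, and
$D_{2m} = mD_2$, so $\Proj R = X$ by (c).

We claim that $R/sR \cong B$. Choose a uniformizer $z_i$ at each $q_i$. For
$f \in H^0(\OO_X(D_m))$, the Laurent expansion of $f$ at $q_i$ has no exponent
below $-m/w_i$. Let $c_i$ be its coefficient of $z_i^{-m/w_i}$, which is zero if
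$w_i \nmid m$, and define a graded linear map
\[
  \lambda : R \to A, \qquad
  f s^m \mapsto \bigl(c_1 x_1^{m/w_1}, \ldots, c_d x_d^{m/w_d}\bigr).
\]
These extreme coefficients multiply when the series are multiplied, so $\lambda$
is a ring homomorphism. It maps $R_0 = k$ isomorphically onto $k \cdot 1$. For
$m \geq 1$, the divisor $D_m - D_{m-1}$ is the sum of those $q_i$ with
$w_i \mid m$. The inclusion $\OO_X(D_{m-1}) \subseteq \OO_X(D_m)$ therefore
gives an exact sequence
\[
  0 \longrightarrow R_{m-1} \xrightarrow{\ s\ } R_m \xrightarrow{\ \lambda\ } A_m
  \longrightarrow H^1(\OO_X(D_{m-1})),
\]
and $\ker \lambda = sR$. Now $D_1 = q_1 + \cdots + q_g$, so
$H^1(\OO_X(D_1)) = 0$. By (a) we get $R_1 = k \cdot s$, and thus
$\lambda(R_1) = 0$. For $m \geq 2$ we have $D_{m-1} \geq D_1$, so
$H^1(\OO_X(D_{m-1})) = 0$ and $\lambda(R_m) = A_m$. The image of $\lambda$ is
therefore $B$, which proves the claim.

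By induction on the degree, $R$ is generated by $s$ and homogeneous lifts of the
finitely many generators of $B$. Lemma~\ref{lem:cone} now gives a flat
projective family $\Proj S \to \Aff^1_k$ that is constant with fiber $X$ away
from $0$ and has fiber $Y_d \times \Spec k$ over $0$.

It remains to extend the markings. Each $p_j$ lies in $U$, so it defines a
surjection of graded $k[t,u]$-algebras
\[
  S \to k[t,u], \qquad f s^m \mapsto f(p_j) \, t^m u^m.
\]
As $\Proj k[t,u] = \Aff^1_k$, this is a section of the family. Away from $0$ it
is the constant section $p_j$. At $t = 0$ the surjection kills the
positive-degree elements of $B$, so the section passes through $v$.
\end{proof}

\begin{corollary} \label{cor:closed}
Any finitely many nonempty closed subsets of $\UU_{g,n} \times \Spec k$ have a
point in common. In particular, every irreducible component meets the closure of
$\MM_{g,n} \times \Spec k$. The same holds over an arbitrary field.
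\end{corollary}

\begin{proof}
A nonempty closed subset $Z$ contains a $k$-point $x$, because the stack is
locally of finite type over $k$. The preimage of $Z$ under a morphism as in
Proposition~\ref{prop:degeneration} is closed and contains $\Aff^1_k - \{0\}$,
so it contains $0$. Thus $y_d \in Z$ for all sufficiently large $d$, and one $d$
serves for finitely many $Z$. Over an arbitrary field, apply this to the
preimages of the subsets over an algebraic closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every algebraically closed field $k$, the stack $\UU_{g,n} \times \Spec k$
is nonempty by Lemma~\ref{lem:limit}. By Corollary~\ref{cor:closed} it is not a
disjoint union of two nonempty closed subsets. Hence each fiber of
$\UU_{g,n} \to \Spec \ZZ$ is geometrically connected. The section
$y_{g+1} : \Spec \ZZ \to \UU_{g,n}$ has connected image and meets each of these
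fibers, so $\UU_{g,n}$ is connected.
\end{proof}

\begin{remark} \label{rem:markings}
The theorem also holds for the open substack on which the markings are smooth
and distinct. Take $d \geq g + n$, and let the $j$th marking of $Y_d$ be the
point $u = 0$ on its $(g+j)$th component. These markings are defined over $\ZZ$.
They are smooth and distinct because $\nu$ is an isomorphism away from $v$. In
the proof of Proposition~\ref{prop:degeneration}, take $d$ large, choose
$q_{g+j} = p_j$, and use the sections given by
$S \to S/uS = B[t] \to k[t][x_{g+j}]$. The rest of the argument is unchanged,
with $y_{g+n+1}$ in place of $y_{g+1}$.
\end{remark}

\end{document}
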